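\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmax}{argmax}

\title{Screening and Information Sharing: A Proof by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several workers bargain with a privately informed firm, and may later see one
another's wages. \citet{vs2020} shows that a high-output firm must be
indifferent between accepting all screening offers and rejecting them all, which
makes screening fragile. I give a short, self-contained proof. For each screening
worker, record how the firm would respond if she asked for slightly more, and
sort these responses into a nested list. Sorting preserves first-period profit,
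reveals the firm's type to no more workers than before, and yields a response
that rejects every offer. The argument needs no supermodularity lemma, no
induction, and no restriction on who observes whom.
\end{abstract}

When pay is transparent, a raise for one employee is news to the others. A firm
that knows its workers to be productive must therefore count, in the cost of a
generous wage, the demands that this wage will provoke later. \citet{vs2020},
henceforth VS, studies a two-period model in which some workers \emph{screen} the
firm, by making a demand that only a high-output firm would meet, while the rest
\emph{pool} on a low wage. The main result, Proposition~1 of VS, says that the
constraint which binds on the high-output firm is the option of rejecting all
screening offers together. The formula for equilibrium wages, the fragility of
screening, and the policy applications in VS all rest on it.

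The aim of this paper is to prove that result by a single count. The idea can be
seen with three screening workers. Each is held to her equilibrium demand by a
threat: if she asks for more, the firm will reject her, and perhaps others too.
To be credible against small increases, each threat must be as good for the firm
as accepting everyone. Write the threats as the rows of a table, marking the
offers accepted, and slide the marks in each column to the top:
\[
\begin{array}{c|ccc}
    & 1 & 2 & 3\\ \hline
X_1 & \cdot   & \bullet & \bullet\\
X_2 & \bullet & \cdot   & \bullet\\
X_3 & \bullet & \cdot   & \cdot
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|ccc}
    & 1 & 2 & 3\\ \hline
B_1 & \bullet & \bullet & \bullet\\
B_2 & \bullet & \cdot   & \bullet\\
B_3 & \cdot   & \cdot   & \cdot
\end{array}
\]
Each worker is accepted as often as before, so first-period profit, summed over
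the rows, is unchanged. Bunching the acceptances can only help the firm keep its
secret. For instance, someone who sees the wages of workers 1 and 2 finds a high
wage in three rows on the left, but in only two on the right. The new rows are
thus at least as good on average as the old ones. None can be better than
optimal, so all are optimal. Finally, the last row is empty, because every column
had a gap.

\subsubsection*{Related literature}

The model and the result are due to VS. The proof there shows that observation
probabilities are submodular (Lemma~4), deduces that the firm's payoff is
strictly supermodular by treating four groups of workers separately (Lemma~5),
and then descends through a chain of best responses to the empty set. Once
supermodularity is known, the descent can be shortened by the theorem of
\citet{topkis1978} that the maximizers of a supermodular function are closed
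under intersection. The count given here replaces both the supermodularity lemmas
and this second stage.

Two ingredients are borrowed. That every worker must face a credible threat of
rejection is Claim~3 in the proof of VS, and the same step appears for competing
sellers in \citet[Lemma~3]{bnp2014}. Replacing a family of sets by the nested
family with the same membership counts is the construction behind the extension
of \citet{lovasz1983}; see \citet{dughmi2009} for a survey. What I add is its
application to the firm's threats, where the required inequality can be read off
directly. The conclusion is also a relative of the no-rent property for convex
common agency games in \citet{llb2001}. No result from any of these papers is
assumed below.

Section~\ref{sec:model} describes the model and the firm's payoff.
Section~\ref{sec:eq} proves the main result and draws its immediate consequences.

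\section{The bargaining model}\label{sec:model}

A firm bargains with each member of a finite set $W$ of workers in each of two
periods. Only the firm knows its type, which is the output of a worker per
period. The type is high, $s''$, with probability $p\in(0,1)$, and low, $s'$,
otherwise. Let $\Delta=s''-s'>0$. A period has two rounds. In each round, the
workers who have not yet settled make simultaneous wage offers, and the firm
decides which to accept. It earns nothing in that period from a worker whose two
offers it rejects. The discount factors are $\delta\in(0,1)$ between rounds and
$\beta\in(0,1]$ between periods. Offers below $s'$ are not allowed.

Within a period, a worker sees only her own negotiation. Between the periods,
worker $j$ sees the first-period wages of a random set $O_j\subseteq W$, which
includes $j$ herself. These sets are independent of the firm's type and of play,
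and their distribution is otherwise arbitrary. In VS, each $k\neq j$ belongs to
$O_j$ independently with probability $\rho_{jk}\in(0,1)$. The second period is a
separate bargaining game with each worker, given what she has seen.

Equilibrium means perfect Bayesian equilibrium, with the conventions that
underlie the payoff formula in VS:
\begin{enumerate}
\item[(a)] The low type accepts offers of $s'$ and no others.
\item[(b)] A worker who is paid or observes a wage above $s'$ becomes sure that
the type is high, whatever else she has seen.
\item[(c)] A worker who is sure that the type is $s$ asks for $s$ from then on.
In the second period the firm agrees at once, unless $s$ exceeds its output.
\end{enumerate}
An equilibrium is \emph{characterized by} $C\subseteq W$ and
$\omega=(w_i)_{i\in C}$ if the first period goes as follows. Each screening
worker $i\in C$ opens with $w_i>s'$, which only the high type accepts. Each
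pooling worker $j\notin C$ opens with $s'$, which both types accept. Players may
randomize off the equilibrium path. Fix such an equilibrium.

\subsection{Preliminary observations}

For $A\subseteq C$, let $\pi(A)$ be the high type's payoff from accepting the
screening offers in $A$ and imitating the low type with all other workers. It
then pays $s'$ to the pooling workers in the first round, and to those in
$C\setminus A$ in the second round.

Its second-period profit from worker $j$ depends on what she sees. If $O_j$ meets
$A$, she is sure of the high type and the profit is $0$. If $O_j$ meets $C$ but
not $A$, she is sure of the low type by Bayes' rule, and the profit is $\Delta$.
If $O_j$ misses $C$, she keeps her prior, and the profit is an amount $U_2$ that
does not depend on $A$. Hence
\begin{align*}
\pi(A)={}&\sum_{i\in A}(s''-w_i)+\delta\Delta\,|C\setminus A|
          +\Delta\,|W\setminus C|\\
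&+\beta\sum_{j\in W}\Big(\Delta\Pr[O_j\text{ meets }C\text{ but not }A]
          +U_2\Pr[O_j\text{ misses }C]\Big).
\end{align*}
This is the function written $\pi(A|C,\omega)$ in VS. Let
$N(A)=\sum_{j\in W}\Pr[O_j\text{ meets }A]$ be the expected number of workers who
see a wage in $A$. Subtracting $\pi(\varnothing)$ gives
\begin{equation}\label{eq:payoff}
\pi(A)=\pi(\varnothing)+\sum_{i\in A}(s''-w_i-\delta\Delta)-\beta\Delta\,N(A).
\end{equation}
Since the high type chooses $C$ in equilibrium,
\begin{equation}\label{eq:opt}
\pi(A)\le\pi(C)\qquad\text{for all }A\subseteq C.
\end{equation}

The workers' incentives enter only through the next observation.

\begin{lemma}\label{lem:threat}
For each $i\in C$ and $\varepsilon>0$ there is a set
$X_i\subseteq C\setminus\{i\}$ with $\pi(X_i)\ge\pi(C)-\varepsilon$.
\end{lemma}

\begin{proof}
Let $i$ alone deviate to $w_i+\varepsilon$. If the high type accepted for sure,
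she would still learn the type, could continue as in equilibrium, and would gain
$p\varepsilon$. So some best response of the high type rejects her offer. Let
$X_i$ be the set of screening offers that this response accepts. Accepting every
offer would yield $\pi(C)-\varepsilon$, so it is enough to check that the
response yields at most $\pi(X_i)$.

No wage is below $s'$, so a rejected screening worker yields at most
$\delta\Delta$ in the first period, and any worker yields at most $\Delta$ in the
second. Each $k\in X_i$ yields $s''-w_k$ in the first period, and a worker who
sees a wage in $X_i$ yields $0$ in the second. This bounds all profits by their
counterparts in $\pi(X_i)$, except for first-period profit from pooling workers
and second-period profit from workers who see no wage in $C$. The sum of these
two depends only on how the firm treats the pooling workers. When all of $C$ is
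accepted, that treatment affects no other profit, by (b). So the equilibrium
treatment, which is the one used in $\pi(X_i)$, maximizes the sum.
\end{proof}

\section{Equilibrium}\label{sec:eq}

For $i\in C$, let $\chi^i=\argmax_{X\subseteq C\setminus\{i\}}\pi(X)$ be the
collection of the firm's best acceptance sets among those that exclude $i$. The
following is Proposition~1 of VS, without its restriction on the observation
probabilities.

\begin{proposition}\label{prop:main}
Every equilibrium characterized by $C$ and $\omega$ satisfies
$\pi(C)=\pi(\varnothing)$, and $\varnothing\in\chi^i$ for each $i\in C$.
\end{proposition}

\begin{proof}
We may assume $C=\{1,\dots,n\}$ with $n\ge1$. Fix $\varepsilon>0$ and take
$X_1,\dots,X_n$ from Lemma~\ref{lem:threat}. Let $m_k$ be the number of indices
$i$ with $k\in X_i$, and put
\[
B_t=\{k\in C: m_k\ge t\},\qquad t=1,\dots,n.
\]
Since $k\notin X_k$, every $m_k$ is less than $n$, so $B_n=\varnothing$.

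Worker $k$ lies in $m_k$ of the $B_t$ and in $m_k$ of the $X_i$. A set $O$ that
meets $C$ meets exactly $\max_{k\in O\cap C}m_k$ of the $B_t$, and at least that
many of the $X_i$. Applying this to every realization of every $O_j$ gives
$\sum_tN(B_t)\le\sum_iN(X_i)$. So Lemma~\ref{lem:threat}, \eqref{eq:payoff} and
\eqref{eq:opt} give, in turn,
\[
n\big(\pi(C)-\varepsilon\big)\;\le\;\sum_{i=1}^n\pi(X_i)
\;\le\;\sum_{t=1}^n\pi(B_t)\;\le\;(n-1)\,\pi(C)+\pi(\varnothing).
\]
Letting $\varepsilon\to0$ yields $\pi(\varnothing)\ge\pi(C)$. By \eqref{eq:opt},
equality holds and $\varnothing$ maximizes $\pi$ over all subsets of $C$. In
particular it belongs to each $\chi^i$.
\end{proof}

\subsection{Complementary screening and fragility}

For nonempty $C$, Proposition~\ref{prop:main} and \eqref{eq:payoff} determine the
average screening offer:
\begin{equation}\label{eq:avg}
\frac1{|C|}\sum_{i\in C}w_i=s''-\delta\Delta-\beta\Delta\,\frac{N(C)}{|C|}.
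\end{equation}
This is equation (1) of VS, divided by $|C|$. With symmetric information sharing
it gives the two effects emphasized there: screening is cheaper when more workers
screen, and a firm that rejects one screening offer rejects them all.

\begin{corollary}
Suppose that each worker sees each other wage independently with probability
$\rho\in(0,1)$. Across equilibria, the average screening offer is strictly
increasing in $|C|$. If the workers in $C$ make equal offers, then
$\chi^i=\{\varnothing\}$ for each $i\in C$.
\end{corollary}

\begin{proof}
For $|A|=m\ge1$ we have $N(A)=m+(|W|-m)\big(1-(1-\rho)^m\big)$, so
\[
\frac{N(A)}{|A|}=1+\rho\,(|W|-m)\cdot\frac1m\sum_{t=0}^{m-1}(1-\rho)^t .
\]
The last factor is positive and decreasing in $m$, since it averages a positive
decreasing sequence. Hence $N(A)/|A|$ is strictly decreasing in $|A|$, and
\eqref{eq:avg} gives the first claim. With equal offers, \eqref{eq:payoff} and
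\eqref{eq:avg} give
\[
\pi(A)-\pi(\varnothing)
=\beta\Delta\,|A|\left(\frac{N(C)}{|C|}-\frac{N(A)}{|A|}\right)<0
\qquad\text{for }\varnothing\neq A\subsetneq C. \qedhere
\]
\end{proof}

Although it was not needed, the supermodularity of $\pi$ follows from the same
count. Sorting two sets $A,B\subseteq C$ produces $A\cup B$ and $A\cap B$, so
$\pi(A)+\pi(B)\le\pi(A\cup B)+\pi(A\cap B)$. Under the assumptions of VS the
inequality is strict whenever there are workers $j\in A\setminus B$ and
$k\in B\setminus A$. Indeed, with positive probability $O_j=\{j,k\}$, and this
set meets both $A$ and $B$ but misses $A\cap B$.

\end{document}
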